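# The eta correspondence from one cyclic vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the Gurevich–Howe eta correspondence for finite symplectic groups. The top-rank part of the oscillator representation is generated by one delta function, and the theorem follows by asking where an endomorphism can send that function. The proof uses no stabilizer computation and no double commutant theorem. In a separate section we show, by elementary means, that the correspondence yields every irreducible representation of low rank.

## 1. Known results and what is new

Gurevich and Howe proved the eta correspondence in [GH1, Theorem 4.3.3]; see also [GH2, Theorem 0.4.10] and the survey [Au]. Their proof [GH1, Appendix B] is the simplest earlier one I know. It has four steps:

- **(a)** Identify a weight space with the regular representation of the orthogonal group $O$.
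- **(b)** Describe the stabilizer of the weight by an exact sequence, and identify the action of its orthogonal quotient with right translation.
- **(c)** Use the Peter–Weyl theorem to show that the stabilizer and $O$ generate mutual commutants on the weight space.
- **(d)** Use the double commutant theorem to obtain irreducible modules for the stabilizer, and pass from these to the symplectic group.

Montealegre-Mora and Gross [MG] build on the theorem to decompose the whole oscillator representation. Kriz [K1] obtains that decomposition from the full endomorphism algebra, using orbit counts, a combinatorial identity and induction.

**The new proof** (Section 3) keeps observation (a), which it reproves in two lines. It replaces (b)–(d) by the fact that a homomorphism is determined by its value on a generator. This is the familiar highest-weight-vector device. No stabilizer or second orthogonal group appears, and the signs in the oscillator formulas play no role. From the representation theory of finite groups we need only the isotypic decomposition and the fact that the regular representation contains $\tau$ exactly $\dim\tau$ times.

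The key identity (3) below is known [GH2, Theorem 0.4.10(2)]. The point here is that it has an immediate direct proof, and the theorem follows from it.

**A supplement** (Section 4) proves the exhaustion conjecture [GH1, Conjecture 4.3.4]. Kriz [K3] proved this conjecture as an application of the series [K1, K2, K3], which uses Lusztig's classification of characters. Our proof uses linear algebra and the eigenvalues of one graph, and to my knowledge it is new. Section 3 does not depend on it.

## 2. Definitions and statement

Let $q$ be an odd prime power and $\psi$ a nontrivial additive character of $\mathbb F_q$. Representations are complex and finite-dimensional. Let $G=\mathrm{Sp}_{2n}(\mathbb F_q)$. In a symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$, put

$$
u(A)=\begin{pmatrix}I&A\\0&I\end{pmatrix}\quad(A=A^t),
\qquad
m(a)=\begin{pmatrix}a&0\\0&a^{-t}\end{pmatrix}\quad(a\in \mathrm{GL}_n(\mathbb F_q)).
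$$

The $u(A)$ form an abelian group $N$. Every representation $\rho$ of $G$ is therefore the direct sum of its *weight spaces*

$$
\rho^C=\{v:\ u(A)v=\psi(\tfrac12\operatorname{tr}AC)\,v\ \text{ for all }A\},
$$

where $C$ runs over symmetric $n\times n$ matrices. We call $C$ a *weight* of $\rho$ if $\rho^C\ne0$. The *rank* of $\rho$ is the largest rank of a weight. Since $m(a)\rho^C=\rho^{a^{-t}Ca^{-1}}$, congruent weights have the same multiplicity.

Fix $k\le n$ and an invertible symmetric $k\times k$ matrix $\beta$. Put

$$
O=\{r\in \mathrm{GL}_k(\mathbb F_q): r^t\beta r=\beta\},
\qquad B=\beta\oplus0_{n-k}.
$$

A representation $\rho$ of rank $k$ has *type $\beta$* if all its weights of rank $k$ are congruent to $B$. In the language of [GH1], $\dim\rho^B$ is the multiplicity of the orbit $\mathcal O_\beta$ in $\rho|_N$.

Let $\omega$ be the oscillator representation of $\mathrm{Sp}_{2nk}(\mathbb F_q)$, restricted to the dual pair $G\times O$. We take it in its standard Schrödinger model ([Ge]; [GH1, §§3.3, 4.2]). It has a basis $\delta_T$ indexed by the $k\times n$ matrices $T$ over $\mathbb F_q$, and

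$$
\delta_T\in\omega^{T^t\beta T},\qquad
m(a)\delta_T=\chi(\det a)^k\,\delta_{Ta^{-1}},\qquad
r\delta_T=\chi(\det r)^n\,\delta_{rT}\quad(r\in O).
\tag{1}
$$

Here $\chi$ is the quadratic character of $\mathbb F_q^\times$. The isotypic decomposition under $O$ is

$$
\omega=\bigoplus_{\tau\in\operatorname{Irr}O}\Theta(\tau)\otimes\tau,
\qquad \Theta(\tau)=\operatorname{Hom}_O(\tau,\omega).
$$

**Theorem 1 (eta correspondence).** *Let $k\le n$. Each $\Theta(\tau)$ has an irreducible $G$-subrepresentation $\eta(\tau)$ such that:*

1. *$\eta(\tau)$ has rank $k$ and type $\beta$, and every constituent of $\Theta(\tau)/\eta(\tau)$ has rank less than $k$;*
2. *$\eta(\tau)\cong\eta(\sigma)$ only if $\tau\cong\sigma$;*
3. *$\dim\eta(\tau)^B=\dim\tau$.*

This is the whole of [GH1, Theorem 4.3.3], including multiplicity one and the boundary case $k=n$.

## 3. Proof of Theorem 1

Put $\delta=\delta_{(I_k\ 0)}$ and $W=\mathbb C[G]\,\delta$.

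Write $T=(r\ \ s)$ with $r$ square. If $T^t\beta T=B$, then $r^t\beta r=\beta$ and $r^t\beta s=0$, so $r\in O$ and $s=0$. The converse is clear. Thus, by (1),

$$
\text{the vectors } r\delta\ \ (r\in O)\ \text{ form a basis of }\omega^B. \tag{2}
$$

If $T$ has rank $k$, then $T=(I_k\ 0)a^{-1}$ for some invertible $a$. So $\delta_T=\pm m(a)\delta$ lies in $W$ and has weight congruent to $B$. Every other $\delta_T$ has weight of rank less than $k$. In particular $W$ contains every $r\delta$, so it is $O$-stable, and

$$
W=\bigoplus_\tau\eta(\tau)\otimes\tau,
\qquad\text{where }\ \eta(\tau):=\operatorname{Hom}_O(\tau,W)\subseteq\Theta(\tau).
$$

All weights of $\omega/W$, and hence of $\Theta(\tau)/\eta(\tau)$, have rank less than $k$. By (2), $W^B=\omega^B$ is the regular representation of $O$, so $\dim\eta(\tau)^B=\dim\tau>0$. This gives assertions 1 and 3.

Now let $\phi$ be a $G$-endomorphism of $W$. The vector $\phi\delta$ has weight $B$, so (2) gives $\phi\delta=c\delta$ for some $c\in\mathbb C[O]$. Both $\phi$ and $c$ commute with $G$, and $\delta$ generates $W$. Hence $\phi=c$ on $W$:

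$$
\operatorname{End}_G(W)=\mathbb C[O]\big|_W. \tag{3}
$$

Given a $G$-map $f:\eta(\tau)\to\eta(\sigma)$, choose any nonzero linear map $h:\tau\to\sigma$. Apply (3) to $f\otimes h$, extended by zero on the other summands of $W$. For some $c\in\mathbb C[O]$ we get

$$
f(x)\otimes h(y)=x\otimes cy\qquad(x\in\eta(\tau),\ y\in\tau).
$$

If $\sigma\ne\tau$, the two sides lie in different summands, so $f=0$. This is assertion 2. If $\sigma=\tau$, taking $h=1$ shows that $f$ is a scalar. By complete reducibility, $\eta(\tau)$ is irreducible. ∎

## 4. Supplement: the correspondence is exhaustive

**Theorem 2.** *Every irreducible representation $\rho$ of $G$ of rank $k<n$ is isomorphic to $\eta(\tau)$ for some $\beta$ of size $k$ and some $\tau\in\operatorname{Irr}O$.*

Every symmetric matrix of rank $k$ is congruent to some $\beta\oplus0$, so we may choose $\beta$ with $\rho^B\neq0$. By Theorem 1, it suffices to find a nonzero $G$-map $\omega\to\rho$.

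Let $P=N\,m(\mathrm{GL}_n)$, the stabilizer of the Lagrangian $X=\langle e_1,\dots,e_n\rangle$. We will construct a $P$-map $\omega\to\rho$ by sending $\delta$ to a vector of $\rho^B$. We then show that its average over $G$ cannot vanish.

We use two classical facts [Ar, Chapter III]. Symplectic groups are generated by transvections, and an isometry between subspaces of a symplectic space extends to the whole space (Witt's theorem). We also use that the Schrödinger model is unitary, with orthonormal basis $\delta_T$. Fix a $G$-invariant inner product on $\rho$.

### 4.1. Low rank forces extra equivariance

The first lemma is in the spirit of Howe's and Li's study of low-rank representations over local fields [Ho, Li]. For $k\le j<n$, write $n\times n$ matrices in blocks of sizes $j$ and $n-j$. Put

$$
S_j=\mathrm{Sp}\big(\langle e_i,f_i:i>j\rangle\big)\subseteq G,
\qquad
M_j=\left\{m\begin{pmatrix}I_j&*\\0&I_{n-j}\end{pmatrix}\right\}.
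$$

Let $\omega_j$ be the span of those $\delta_T$ for which the first $j$ columns of $T$ have rank $k$.

**Lemma 3.** *The space $\omega_j$ is stable under $N$, $M_j$ and $S_j$. Every linear map $\omega_j\to\rho$ that commutes with $N$ and $M_j$ also commutes with $S_j$.*

*Proof.* For $T=(T_1\ T_2)$, the weight $C$ of $\delta_T$ has upper left block $C_{11}=T_1^t\beta T_1$. This block has rank $k$ exactly when $T_1$ does. So $\omega_j$ is a sum of joint eigenspaces of the group $\{u(A_{11}\oplus0)\}$. That group commutes with $N$, $M_j$ and $S_j$, which proves stability.

Let $N_0=\{u(A):A_{22}=0\}$ and $R=N_0M_j$. With $H=\langle e_1,\dots,e_j\rangle$, the group $R$ consists of the elements of $G$ acting trivially on $H$ and on $H^\perp/H$. Hence $S_j$ normalizes $R$ and acts by conjugation on $\operatorname{Hom}_R(\omega_j,\rho)$. It suffices to show that this action is trivial.

Let $\Psi$ be an $R$-map and let $x\in\omega_j$ have weight $C$. Since $\Psi$ commutes with $N_0$, any weight $C'$ occurring in $\Psi x$ agrees with $C$ outside the lower right block. Choose an invertible $k\times k$ submatrix of $C_{11}$, and border it by any row and any column of index greater than $j$. The resulting minor vanishes for both $C$ and $C'$, because both have rank at most $k$. This determines the corner entry, so $C'=C$.

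Thus every $R$-map commutes with $N$, and $N\cap S_j$ acts trivially on $\operatorname{Hom}_R(\omega_j,\rho)$. The conjugates of $N\cap S_j$ contain all transvections of $S_j$, so $S_j$ acts trivially too. ∎

**Lemma 4.** *There is a $P$-map $\Phi:\omega\to\rho$ with $\|\Phi\delta_T\|=1$ when $T$ has rank $k$, and $\Phi\delta_T=0$ otherwise.*

*Proof.* Let $v\in\rho^B$. The vectors $g\delta$ with $g\in M_k$ are distinct basis vectors of $\omega_k$. Send $g\delta$ to $gv$, and send the other basis vectors of $\omega_k$ to zero. This map preserves weights and commutes with $M_k$. By Lemma 3 it commutes with $m(I_k\oplus d)\in S_k$ for every $d\in\mathrm{GL}_{n-k}$. Since $v$ was arbitrary, (1) shows that $m(I_k\oplus d)$ acts on $\rho^B$ by the scalar $\chi(\det d)^k$.

The group

$$
K=\{a:(I_k\ 0)a=(I_k\ 0)\}
$$

preserves $\rho^B$, acting through $m$. Its elements are the products $x_b\,(I_k\oplus d)$, where $x_b=\left(\begin{smallmatrix}I&0\\b&I\end{smallmatrix}\right)$. Now $x_b$ is the commutator of $x_{b/2}$ with $I_k\oplus(-I_{n-k})$, and the latter acts on $\rho^B$ by a scalar. So $x_b$ acts trivially there.

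Thus $K$ acts on $\rho^B$ and on $\delta$ by the same character. For a unit vector $v\in\rho^B$, the rule

$$
\Phi(m(a)\delta)=m(a)v\quad(a\in \mathrm{GL}_n),
\qquad
\Phi\delta_T=0\quad(\operatorname{rank}T<k)
$$

is therefore well defined. It commutes with $m(\mathrm{GL}_n)$ and preserves weights, so it is a $P$-map. ∎

### 4.2. A spectral gap

Let $w\in S_{n-1}$ send $e_n\mapsto f_n$ and $f_n\mapsto-e_n$.

**Lemma 5.** *Let $\xi$ be a $P$-fixed vector in a unitary representation of $G$ that has no nonzero $G$-fixed vector. Then*

$$
\operatorname{Re}\langle w\xi,\xi\rangle\le\|\xi\|^2/q.
$$

*Proof.* Call two Lagrangians adjacent if they meet in dimension $n-1$. This is the dual polar graph. Its eigenvalues are classical [BCN, §9.4], and we derive them for completeness.

Write $[i]=(q^i-1)/(q-1)$. Each hyperplane of a Lagrangian lies in exactly $q$ other Lagrangians, so the graph has degree $q[n]$. Let $\mathcal A$ be its adjacency operator. For an isotropic subspace $D$ of dimension $i\ge1$, the number of neighbours of a Lagrangian $L$ that contain $D$ is:

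- $q[n-i]$ if $D\subseteq L$;
- $1$ if $\dim(D\cap L)=i-1$, the neighbour being $(L\cap D^\perp)+D$;
- $0$ otherwise.

In these three cases, $L$ contains respectively $[i]$, $1$ and $0$ hyperplanes of $D$. Writing $1_D$ for the indicator function of $\{L:L\supseteq D\}$, we obtain

$$
\mathcal A1_D=\big(q[n-i]-[i]\big)1_D+\sum_{D'\text{ a hyperplane of }D}1_{D'}.
$$

Let $E_i$ be the span of the $1_D$ with $\dim D\le i$. Then $E_0$ consists of the constants and $E_n$ of all functions. For $i\ge1$, the operator $\mathcal A$ acts on $E_i/E_{i-1}$ by the scalar $q[n-i]-[i]<[n]$. So all eigenvalues of the symmetric operator $\mathcal A$ on functions of sum zero are less than $[n]$.

Put $\xi_{gX}=g\xi$, which is well defined because $P$ fixes $\xi$. The sum $\sum_L\xi_L$ is $G$-fixed, hence zero. Applying the eigenvalue bound to each coordinate of $L\mapsto\xi_L$ in an orthonormal basis gives

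$$
\sum_L\sum_{L'\sim L}\langle\xi_{L'},\xi_L\rangle\le[n]\sum_L\|\xi_L\|^2.
$$

By Witt's theorem, every ordered adjacent pair is a translate of $(X,wX)$. Each term on the left therefore equals $\langle w\xi,\xi\rangle$, and there are $q[n]$ terms for each $L$. ∎

### 4.3. Proof of Theorem 2

Let $G$ act on $\operatorname{Hom}_{\mathbb C}(\omega,\rho)$ by conjugation. This action is unitary for the Hilbert–Schmidt inner product. Take $\Phi$ from Lemma 4, and write $\Phi=\Phi'+\Phi''$, where $\Phi'$ vanishes on $\omega_{n-1}^\perp$ and $\Phi''$ vanishes on $\omega_{n-1}$.

By Lemma 3 with $j=n-1$, the element $w$ fixes $\Phi'$, and $w\cdot\Phi''$ still vanishes on $\omega_{n-1}$. Hence

$$
\operatorname{Re}\langle w\cdot\Phi,\Phi\rangle
=\|\Phi'\|^2+\operatorname{Re}\langle w\cdot\Phi'',\Phi''\rangle
\ge\|\Phi'\|^2-\|\Phi''\|^2
=2\|\Phi'\|^2-\|\Phi\|^2.
$$

Now $\|\Phi\|^2$ counts the $k\times n$ matrices of rank $k$, while $\|\Phi'\|^2$ counts those whose first $n-1$ columns already have rank $k$. Since $k<n$,

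$$
\frac{\|\Phi'\|^2}{\|\Phi\|^2}
=q^k\prod_{i=0}^{k-1}\frac{q^{n-1}-q^i}{q^n-q^i}
=\frac{q^n-q^k}{q^n-1}>1-\frac1q.
$$

As $q\ge3$, it follows that

$$
\operatorname{Re}\langle w\cdot\Phi,\Phi\rangle>\Big(1-\frac2q\Big)\|\Phi\|^2\ge\frac1q\|\Phi\|^2.
$$

By Lemma 5, $\operatorname{Hom}_{\mathbb C}(\omega,\rho)$ has a nonzero $G$-fixed vector. So $\rho$ occurs in some $\Theta(\tau)$. It has rank $k$, so Theorem 1 gives $\rho\cong\eta(\tau)$. ∎

Together, Theorems 1 and 2 show that for $k<n$ the map $(\beta,\tau)\mapsto\eta(\tau)$, with $\beta$ running over representatives of the congruence classes, is a bijection onto the irreducible representations of $G$ of rank $k$.

## References

- **[Ar]** E. Artin, *Geometric Algebra*, Interscience, 1957.
- **[Au]** A.-M. Aubert, *The theta correspondence over finite fields*, arXiv:2603.25658.
- **[BCN]** A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
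- **[Ge]** P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977), 54–101.
- **[GH1]** S. Gurevich and R. Howe, *Small representations of finite classical groups*, in *Representation Theory, Number Theory, and Invariant Theory*, Progr. Math. 323, 2017; arXiv:1609.01276. Numbering follows the arXiv version.
- **[GH2]** S. Gurevich and R. Howe, *Rank and duality in representation theory*, Japan. J. Math. 15 (2020), 223–309; arXiv:2105.11027.
- **[Ho]** R. Howe, *On a notion of rank for unitary representations of the classical groups*, in *Harmonic Analysis and Group Representations*, Liguori, 1982.
- **[K1]** S. Kriz, *Howe duality over finite fields I: The two stable ranges*, arXiv:2412.15346.
- **[K2]** S. Kriz, *Howe duality over finite fields II: Explicit stable computation*, arXiv:2506.22983.
- **[K3]** S. Kriz, *Howe duality over finite fields III: Full computation and the Gurevich–Howe conjectures*, arXiv:2506.22986.
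- **[Li]** J.-S. Li, *On the classification of irreducible low rank unitary representations of classical groups*, Compositio Math. 71 (1989), 29–48.
- **[MG]** F. Montealegre-Mora and D. Gross, *Rank-deficient representations in the Theta correspondence over finite fields arise from quantum codes*, arXiv:1906.07230.
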